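\documentclass{amsart}
\usepackage[left=2cm, right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsthm, amssymb, mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\para}[1]{\paragraph{\textbf{#1}}}
\newcommand{\demph}[1]{\textbf{\textit{#1}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PSh}{\mathbf{PSh}}
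\newcommand{\iOC}{\mathbb{A}^{\circ}}
\newcommand{\neFinSet}{\mathbf{FinSet}^{\circ}}

\title[A short solution to Lawvere's first problem]{A short solution to Lawvere's first problem:\\ quotient topoi from a square of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamio and Hora answered a question of Lawvere by finding a Grothendieck topos with a proper class of inhabited-topos-rigid objects, and hence a proper class of quotient topoi. This paper gives a short, self-contained proof of their theorem. For each regular uncountable cardinal $\kappa$, we put three kinds of unary operations on the set $\kappa\times\kappa$ and verify the rigidity directly. The proof uses no rigid relations, pairing functions, or minimal expressions. We also observe that the theorem holds for actions of the free monoid on two generators.
\end{abstract}

\maketitle
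\tableofcontents

\section{Introduction}

\para{Counting quotient topoi}
A quotient of a topos can be viewed as a coreflective full subcategory closed under finite limits. In several situations the quotients are known to form a set. This holds for the hyperconnected quotients of any Grothendieck topos \cite{Ros82,Hor24}, for all quotients of a Boolean Grothendieck topos \cite{Hor24}, and for all quotients of the topos of sets with one endofunction \cite{HK24}.

\para{Lawvere's problem and its solution}
The first problem in Lawvere's list \cite{Law09} asks whether the quotients of a Grothendieck topos can fail to form a set. Kamio and Hora \cite{KH24} showed that they can. They call an inhabited object \emph{inhabited-topos-rigid} if the geometric morphism that classifies it as an inhabited object is connected. Their main theorem provides a proper class of such objects in a presheaf topos $\E_{\Lang}$ attached to a certain countable relational language $\Lang$. They deduce that $\E_{\Lang}$ has a proper class of quotients, and that so does $\PSh(M_\omega)$, where $M_\omega$ is the free monoid on $\aleph_0$ generators.

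Their proof, the only earlier one that we know, starts from the theorem of Vop\v{e}nka, Pultr, and Hedrl\'{\i}n that every set carries a rigid binary relation \cite{VPH65}. They add relations until every homomorphism from a positive finite power is a projection, and they encode the result as a presheaf using finite and infinite pairing functions. They then analyze the morphisms through a theory of lengths and minimal expressions for elements of a coend.

\para{Contribution}
We prove the same theorem, for $\PSh(M_\omega)$ and for every $\E_{\Lang}$, without any of these stages (Theorem~\ref{MainTheorem}). After the formal reductions, the argument consists of one lemma on ordinals and three propositions, each with a proof of one or two paragraphs. We work in ZFC and assume only basic category theory and the elementary properties of regular cardinals. A classical theorem of Sierpi\'nski then lowers the number of generators to two, which is optimal (Corollary~\ref{CorollaryTwo}).

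\para{Overview}
We need a large set $X$ with countably many operations such that, for each functor $F$ on non-empty finite sets, every equivariant map $f\colon X^n\to F(X)$ is induced by a single element of $F[n]$. We take $X=\kappa\times\kappa$, regarded as a stack of $\kappa$ rows. Each value of $f$ involves only finitely many points of $X$, and the operations locate these points.
\begin{description}
\item[lower bound] An operation $p$ maps each row onto everything above it. As a result, $f$ cannot move a tuple downwards (Proposition~\ref{PropositionLower}).
\item[upper bound] Operations $\ell_k$ approximate rows of cofinality $\omega$ from below. As a result, there are $\kappa$ rows in which $f$ keeps a chosen test tuple inside its own row (Proposition~\ref{PropositionUpper}).
\item[evaluation] An operation $u$ maps these test tuples onto all tuples, which determines $f$ (Proposition~\ref{PropositionEvaluation}).
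\end{description}

\para{Sources of the ideas}
The strategy of using the classifying topos of inhabited objects is due to Kamio and Hora. So are the definition and the two reductions in Section~\ref{SectionRigidity}, which we reprove. Obtaining rigidity from cofinal sequences at closure points of cofinality $\omega$ is the idea behind \cite{VPH65} and its short version \cite{Nes02}. Here we apply that idea to the maps $X^n\to F(X)$ themselves. Lemma~\ref{LemmaLadder} is a weak form of a step in the usual splitting of the ordinals of cofinality $\omega$ into stationary sets \cite[Chapter~8]{Jec03}. Such splittings serve a similar purpose in Woodin's proof of Kunen's inconsistency theorem \cite[\S23]{Kan03}. Proposition~\ref{PropositionLower} combines the classical ranking of points by the iterated images of a function with the retraction argument for Trnkov\'a's theorem that set functors preserve non-empty finite intersections \cite{Trn69}. A similar retraction appears in the comparison lemma of \cite{KH24}.

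\section{Preliminaries on quotients and monoid actions}

This section fixes our terminology and describes the topoi under consideration.

\begin{definition}
A \demph{quotient topos} of $\E$ is given by a geometric morphism $\varphi\colon\E\to\F$ that is \demph{connected}, meaning that $\varphi^*$ is fully faithful. Two quotients $\varphi$ and $\psi$ are \demph{equivalent} if $\psi\cong e\circ\varphi$ for an equivalence $e$ of their codomains. In that case $\varphi^*$ and $\psi^*$ have the same essential image.
\end{definition}

\begin{notation}\label{NotationTopoi}
We use the following presheaf topoi.
\begin{itemize}
\item For $\nu\leq\omega$, let $M_\nu$ be the free monoid on $\nu$ generators. An object of $\PSh(M_\nu)$ is a set with a $\nu$-indexed family of endofunctions, called its \demph{operations}. A morphism is a function commuting with the operations.
\item For a relational language $\Lang=\{Q_\lambda\}_{\lambda\in\Lambda}$ without nullary symbols, let $\E_{\Lang}$ be the encoding topos of \cite[Section~6]{KH24}. Up to a renaming of the operations, an object of $\E_{\Lang}$ is an object $Y$ of $\PSh(M_\omega)$ together with sets $Y_\lambda$ and functions $s'_\lambda\colon Y_\lambda\to Y$ and $r_\lambda\colon Y\to Y_\lambda$ satisfying $r_\lambda\circ s'_\lambda=\id$, for $\lambda\in\Lambda$. A morphism is a family of functions commuting with all of this structure.
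\end{itemize}
In these topoi, limits and colimits are computed on the underlying sets.
\end{notation}

Recall that a colimit-preserving functor between presheaf topoi has a right adjoint. If it also preserves finite limits, it is therefore the inverse image functor of a geometric morphism.

\section{Supports and the classifying topos of inhabited objects}

This section describes the geometric morphism associated with a non-empty set with operations.

\begin{notation}
Throughout, $n$ is a positive integer and $[n]=\{0,\dots,n-1\}$.
\begin{itemize}
\item A tuple $x\in X^n$ is regarded as a function $x\colon[n]\to X$.
\item Let $\neFinSet$ be the category of non-empty finite sets. The functor category $\iOC=[\neFinSet,\Set]$ is the classifying topos of inhabited objects.
\item The representable functor $A\mapsto A^n$ in $\iOC$ is written $y[n]$. The universal inhabited object is $y[1]$.
\end{itemize}
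\end{notation}

We extend each $F\in\iOC$ to all non-empty sets by
\[
F(X)=\operatorname*{colim}_{A\subset X}F(A),
\]
where $A$ runs over the directed poset of non-empty finite subsets of $X$. For any function $g\colon X\to Y$, the maps $F(A)\to F(g(A))$ induce a function $F(X)\to F(Y)$, which we write as $t\mapsto g\cdot t$. This is functorial in $g$.

\begin{definition}
A non-empty subset $A\subset X$, finite or not, \demph{supports} $t\in F(X)$ if $t$ lies in the image of $F(A)\to F(X)$.
\end{definition}

By construction, each element is supported by some finite set, and any superset of a supporting set is again a supporting set. We need only two more properties.

\begin{lemma}\label{LemmaSupport}
Suppose that $A$ supports $t\in F(X)$, and let $g,g'\colon X\to Y$ be functions.
\begin{enumerate}
\item The set $g(A)$ supports $g\cdot t$.
\item If $g$ and $g'$ agree on $A$, then $g\cdot t=g'\cdot t$.
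\end{enumerate}
\end{lemma}
\begin{proof}
If $t$ is the image of $s\in F(A)$, then $g\cdot t=(g|_A)\cdot s$. Both claims follow.
\end{proof}

For a non-empty object $X$ of $\PSh(M_\nu)$, let $X\otimes F$ be the set $F(X)$, with each operation $g$ of $X$ acting by $t\mapsto g\cdot t$.

\begin{lemma}\label{LemmaGeometric}
The functor $X\otimes{-}\colon\iOC\to\PSh(M_\nu)$ is an inverse image functor, and $X\otimes y[n]\cong X^n$.
\end{lemma}
\begin{proof}
On underlying sets, the functor is a directed colimit of evaluation functors, so it preserves colimits and finite limits. Also, $X^n$ is the directed union of the sets $A^n$.
\end{proof}

\section{Rigid objects and their quotient topoi}\label{SectionRigidity}

This section reduces Lawvere's problem to a statement about elements, following \cite[Section~4]{KH24}.

\begin{definition}[Inhabited-topos-rigidity]
Let $\E$ be a Grothendieck topos. We call $X\in\E$ \demph{inhabited-topos-rigid} if $X\cong\varphi^*y[1]$ for some connected geometric morphism $\varphi\colon\E\to\iOC$.
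\end{definition}

This agrees with the definition in \cite{KH24}. Indeed, such an $X$ is inhabited because $y[1]\to1$ is an epimorphism, and the condition $X\cong\varphi^*y[1]$ says that $\varphi$ classifies $X$.

\begin{lemma}\label{LemmaDistinct}
Inhabited-topos-rigid objects that define equivalent quotient topoi are isomorphic.
\end{lemma}
\begin{proof}
Let $X=\varphi^*y[1]$ and $Y=\psi^*y[1]$, where $\varphi$ and $\psi$ are equivalent quotients. Then $Y\cong\varphi^*F$ for some $F$. The fully faithful functor $\psi^*$ reflects initial objects, so $Y$ is not initial, and hence neither is $F$. Thus some $F[n]$ is non-empty, and the map $[n]\to[1]$ shows that $F[1]$ is non-empty. This gives a morphism $y[1]\to F$, and so a morphism $X\to Y$. By symmetry there is a morphism $Y\to X$. The two are mutually inverse, because $X$ and $Y$, like $y[1]$, have no endomorphism other than the identity.
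\end{proof}

\begin{lemma}\label{LemmaCriterion}
Let $X$ be an infinite object of $\PSh(M_\nu)$. Suppose that, for all $F\in\iOC$ and $n>0$, every morphism $X^n\to X\otimes F$ has the form $x\mapsto x\cdot\tau$ for some $\tau\in F[n]$. Then $X$ is inhabited-topos-rigid.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemmaGeometric}, it suffices to show that $\Hom(G,F)\to\Hom(X\otimes G,X\otimes F)$ is bijective for all $F,G\in\iOC$. Both sides turn colimits in $G$ into limits, so we may take $G=y[n]$. Under the Yoneda lemma, the map then sends $\tau\in F[n]$ to $(x\mapsto x\cdot\tau)$, and it is surjective by hypothesis. For injectivity, choose an injection $x\colon[n]\to X$ and a retraction $r$ of it. Then $\tau=r\cdot(x\cdot\tau)$.
\end{proof}

\section{Operations on a square of ordinals}

This section constructs the objects that will be shown to be inhabited-topos-rigid.

\begin{setting}\label{SettingOrdinals}
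We fix the following data.
\begin{itemize}
\item $\kappa$ is a regular uncountable cardinal, and $S$ is the set of ordinals below $\kappa$ of cofinality $\omega$.
\item For $\alpha\in S$, we choose a strictly increasing sequence $(\alpha^{(k)})_{k<\omega}$ with $\alpha^{(0)}=0$ and supremum $\alpha$.
\item For $\alpha\in\kappa\setminus S$, we put $\alpha^{(0)}=0$ and $\alpha^{(k)}=\alpha$ for $k>0$.
\end{itemize}
Thus $\alpha^{(k)}\leq\alpha$ always holds, and if $\beta<\alpha$, then $\beta<\alpha^{(k)}$ for all large $k$.
\end{setting}

\begin{definition}
An ordinal $\delta<\kappa$ is \demph{closed} under $b\colon\kappa\to\kappa$ if $b(\alpha)<\delta$ for all $\alpha<\delta$. An ordinal $\gamma<\kappa$ is \demph{good} if, for every $b\colon\kappa\to\kappa$, we have $\gamma=\delta^{(j)}$ for some $j<\omega$ and some $\delta\in S$ closed under $b$.
\end{definition}

\begin{lemma}\label{LemmaLadder}
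There are $\kappa$ many good ordinals.
\end{lemma}
\begin{proof}
For each $\gamma<\kappa$ that is not good, choose a function $b_\gamma$ witnessing this. Given $\eta_0<\kappa$, use regularity to choose $\eta_0<\eta_1<\cdots<\kappa$ such that $b_\gamma(\alpha)<\eta_{i+1}$ whenever $\alpha,\gamma<\eta_i$ and $\gamma$ is not good. Then $\delta=\sup_i\eta_i$ lies in $S$ and is closed under $b_\gamma$ for every $\gamma<\delta$ that is not good. By the choice of $b_\gamma$, no such $\gamma$ has the form $\delta^{(j)}$. So every $\delta^{(j)}$ is good, and $\delta^{(j)}>\eta_0$ for large $j$. Hence the good ordinals are unbounded in the regular cardinal $\kappa$.
\end{proof}

\begin{notation}
Let $X=\kappa\times\kappa$.
\begin{itemize}
\item The $\alpha$-th \demph{row} is $X_\alpha=\{\alpha\}\times\kappa$. We write $X_{<\alpha}$, $X_{>\alpha}$, and $X_{\geq\alpha}$ for the corresponding unions of rows.
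\item The function $q_n\colon X\to[n]$ is given by $q_n(\alpha,\xi)=\min(\xi,n-1)$.
\item The set $\coprod_{n>0}X^n$ has cardinality $\kappa$. Using Lemma~\ref{LemmaLadder}, we fix an injection $x\mapsto\gamma_x$ from this set to the set of good ordinals.
\end{itemize}
\end{notation}

\begin{definition}\label{DefinitionSquare}
We make $X$ an object of $\PSh(M_\omega)$ by means of the following operations $p,u,\ell_0,\ell_1,\dots$.
\begin{itemize}
\item On each row $X_\alpha$, the operation $p$ is an arbitrarily chosen surjection onto $X_{>\alpha}$. (Both sets have cardinality $\kappa$.)
\item For $k<\omega$, we put $\ell_k(\alpha,\xi)=(\alpha^{(k)},\xi)$.
\item For each $n>0$ and $x\in X^n$, the operation $u$ agrees with $x\circ q_n$ on the row $X_{\gamma_x}$. On all remaining rows it is the identity.
\end{itemize}
\end{definition}

\section{Rigidity of the square and the main theorem}

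This section verifies the hypothesis of Lemma~\ref{LemmaCriterion}.

\begin{setting}\label{SettingMorphism}
In addition to Setting~\ref{SettingOrdinals}, we fix the following.
\begin{itemize}
\item $X$ is the object of Definition~\ref{DefinitionSquare}, $F$ is an object of $\iOC$, and $n>0$.
\item $f\colon X^n\to X\otimes F$ is a morphism. That is, $f(w\circ x)=w\cdot f(x)$ for each operation $w$ and each $x\in X^n$.
\item For $\alpha<\kappa$, the \demph{test tuple} $e_\alpha\in X^n$ is given by $e_\alpha(i)=(\alpha,i)$.
\end{itemize}
\end{setting}

Since $\ell_k\circ e_\alpha=e_{\alpha^{(k)}}$, we have
\begin{equation}\label{EquationLadder}
\ell_k\cdot f(e_\alpha)=f(e_{\alpha^{(k)}}).
\end{equation}
We use Lemma~\ref{LemmaSupport} freely. The auxiliary functions $g$ in the next two proofs need not be operations. They act on $F(X)$ by functoriality, and $f$ is never required to commute with them.

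\begin{proposition}[Lower bound]\label{PropositionLower}
In Setting~\ref{SettingMorphism}, if $\alpha<\kappa$ and $x\in(X_{\geq\alpha})^n$, then $X_{\geq\alpha}$ supports $f(x)$.
\end{proposition}
\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. Let $\alpha>0$, and let $A$ be a finite set supporting $f(x)$. As $A$ is finite, there is $\beta<\alpha$ with $A\cap X_{>\beta}\subset X_{\geq\alpha}$. Since $p(X_\beta)=X_{>\beta}\supset X_{\geq\alpha}$, we can write $x=p\circ x'$ with $x'\in(X_\beta)^n$. By induction, $X_{\geq\beta}$ supports $f(x')$. Hence $p(X_{\geq\beta})=X_{>\beta}$ supports $p\cdot f(x')=f(x)$.

Let $g\colon X\to X$ fix $X_{>\beta}$ pointwise and send all other points to $(\alpha,0)$. Then $f(x)=g\cdot f(x)$, and this element is supported by $g(A)\subset X_{\geq\alpha}$.
\end{proof}

\begin{proposition}[Upper bound]\label{PropositionUpper}
In Setting~\ref{SettingMorphism}, if $\gamma$ is good, then $X_\gamma$ supports $f(e_\gamma)$.
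\end{proposition}
\begin{proof}
Each $f(e_\alpha)$ is supported by a finite set, and hence by $X_{<b(\alpha)}$ for some $b(\alpha)<\kappa$. Since $\gamma$ is good, $\gamma=\delta^{(j)}$ for some $j$ and some $\delta\in S$ closed under $b$. It suffices to show that $X_\delta$ supports $f(e_\delta)$, for then $\ell_j(X_\delta)=X_\gamma$ supports $f(e_\gamma)$ by \eqref{EquationLadder}.

By Proposition~\ref{PropositionLower}, $f(e_\delta)$ comes from an element of $F(X_{\geq\delta})$, so it is supported by a finite subset of $X_{\geq\delta}$. It is therefore supported by $B=X_{\beta_0}\cup\dots\cup X_{\beta_m}$ for some ordinals $\delta=\beta_0<\dots<\beta_m$ with $m\geq0$. Take $k$ so large that $\beta_{i-1}<\beta_i^{(k)}$ for $1\leq i\leq m$. Then
\[
\delta^{(k)}<\delta<\beta_1^{(k)}<\dots<\beta_m^{(k)}.
\]
We may thus define $g\colon X\to X$ by
\[
g(\alpha,\xi)=
\begin{cases}
(\beta_i,\xi) & (\alpha=\beta_i^{(k)} \text{ with } 1\leq i\leq m)\\
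(\delta,\xi) & (\text{otherwise}).
\end{cases}
\]
Then $g(X_{<\delta})=X_\delta$, and $g\circ\ell_k$ fixes $B$ pointwise. The latter fact and \eqref{EquationLadder} give
\[
f(e_\delta)=(g\circ\ell_k)\cdot f(e_\delta)=g\cdot f(e_{\delta^{(k)}}).
\]
Since $b(\delta^{(k)})<\delta$, the set $X_{<\delta}$ supports $f(e_{\delta^{(k)}})$. Hence $g(X_{<\delta})=X_\delta$ supports $f(e_\delta)$.
\end{proof}

\begin{proposition}[Evaluation]\label{PropositionEvaluation}
In Setting~\ref{SettingMorphism}, let $\tau=q_n\cdot f(e_0)\in F[n]$. Then $f(x)=x\cdot\tau$ for every $x\in X^n$.
\end{proposition}
\begin{proof}
Put $\gamma=\gamma_x$. On the row $X_\gamma$, the operation $u$ agrees with $x\circ q_n=x\circ q_n\circ\ell_0$. In particular, $u\circ e_\gamma=x$. This row supports $f(e_\gamma)$ by Proposition~\ref{PropositionUpper}. Using \eqref{EquationLadder} and $\gamma^{(0)}=0$, we obtain
\[
f(x)=u\cdot f(e_\gamma)=(x\circ q_n\circ\ell_0)\cdot f(e_\gamma)=(x\circ q_n)\cdot f(e_0)=x\cdot\tau.\qedhere
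\]
\end{proof}

\begin{theorem}[Kamio--Hora]\label{MainTheorem}
Let $\E$ be either $\PSh(M_\omega)$ or the encoding topos $\E_{\Lang}$ of any relational language $\Lang$ without nullary symbols. Then $\E$ has a proper class of pairwise non-isomorphic inhabited-topos-rigid objects, and a proper class of pairwise non-equivalent quotient topoi.
\end{theorem}
\begin{proof}
By Proposition~\ref{PropositionEvaluation} and Lemma~\ref{LemmaCriterion}, the topos $\PSh(M_\omega)$ has an inhabited-topos-rigid object of cardinality $\kappa$ for every regular uncountable $\kappa$. These cardinals form a proper class, since they include all infinite successor cardinals.

Define $J\colon\PSh(M_\omega)\to\E_{\Lang}$ by equipping an object $Y$ with $Y_\lambda=Y$ and $s'_\lambda=r_\lambda=\id$ (Notation~\ref{NotationTopoi}). All components of a morphism $JY\to JY'$ are equal, so $J$ is fully faithful. It also preserves limits and colimits, so it is the inverse image functor of a connected geometric morphism. Hence $J$ preserves inhabited-topos-rigidity and sends non-isomorphic objects to non-isomorphic objects. This proves the first assertion in both cases, and the second follows from Lemma~\ref{LemmaDistinct}.
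\end{proof}

\begin{corollary}\label{CorollaryTwo}
The conclusions of Theorem~\ref{MainTheorem} also hold for $\E=\PSh(M_2)$.
\end{corollary}
\begin{proof}
Sierpi\'nski's theorem \cite{Sie35,Ban35} states that, given countably many endofunctions of an infinite set, there are two endofunctions of that set such that each of the given ones is a finite composite of these two. Apply it to $p,u,\ell_0,\ell_1,\dots$, and use the two resulting functions to make $X$ an object of $\PSh(M_2)$. A function $X^n\to F(X)$ commuting with these two functions commutes with their composites, so Proposition~\ref{PropositionEvaluation} applies to it. Lemmas~\ref{LemmaCriterion} and~\ref{LemmaDistinct} finish the proof as before.
\end{proof}

\begin{remark}
One generator does not suffice. By \cite{HK24}, the quotients of $\PSh(M_1)$ correspond to the ideals of a countable poset, and so they form a set.
\end{remark}

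\begin{thebibliography}{VPH65}

\bibitem[Ban35]{Ban35}
Stefan Banach.
\newblock Sur un th\'eor\`eme de M.~Sierpi\'nski.
\newblock {\em Fundamenta Mathematicae}, 25:5--6, 1935.

\bibitem[HK24]{HK24}
Ryuya Hora and Yuhi Kamio.
\newblock Quotient toposes of discrete dynamical systems.
\newblock {\em Journal of Pure and Applied Algebra}, 228(8):107657, 2024.

\bibitem[Hor24]{Hor24}
Ryuya Hora.
\newblock Internal parameterization of hyperconnected quotients.
\newblock {\em Theory and Applications of Categories}, 42(11):263--313, 2024.

\bibitem[Jec03]{Jec03}
Thomas Jech.
\newblock {\em Set Theory}.
\newblock Springer, third millennium edition, 2003.

\bibitem[Kan03]{Kan03}
Akihiro Kanamori.
\newblock {\em The Higher Infinite}.
\newblock Springer, second edition, 2003.

\bibitem[KH24]{KH24}
Yuhi Kamio and Ryuya Hora.
\newblock Solution to Lawvere's first problem: a Grothendieck topos that has proper class many quotient topoi.
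\newblock arXiv:2407.17105, 2024.

\bibitem[Law09]{Law09}
F.~William Lawvere.
\newblock Open problems in topos theory.
\newblock April 2009. Available from \url{https://lawverearchives.com/posthumous-publications/}.

\bibitem[Ne\v{s}02]{Nes02}
Jaroslav Ne\v{s}et\v{r}il.
\newblock A rigid graph for every set.
\newblock {\em Journal of Graph Theory}, 39(2):108--110, 2002.

\bibitem[Ros82]{Ros82}
Kimmo~I. Rosenthal.
\newblock Quotient systems in Grothendieck topoi.
\newblock {\em Cahiers de topologie et g\'eom\'etrie diff\'erentielle}, 23(4):425--438, 1982.

\bibitem[Sie35]{Sie35}
Wac{\l}aw Sierpi\'nski.
\newblock Sur les suites infinies de fonctions d\'efinies dans les ensembles quelconques.
\newblock {\em Fundamenta Mathematicae}, 24:209--212, 1935.

\bibitem[Trn69]{Trn69}
V\v{e}ra Trnkov\'a.
\newblock Some properties of set functors.
\newblock {\em Commentationes Mathematicae Universitatis Carolinae}, 10:323--352, 1969.

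\bibitem[VPH65]{VPH65}
Petr Vop\v{e}nka, Ale\v{s} Pultr, and Zden\v{e}k Hedrl\'{\i}n.
\newblock A rigid relation exists on any set.
\newblock {\em Commentationes Mathematicae Universitatis Carolinae}, 6(2):149--155, 1965.

\end{thebibliography}

\end{document}
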